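\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\gl}{\lambda}
\newcommand{\T}{\mathbf{T}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\rr}{\twoheadrightarrow}

\begin{document}

\title{Consistent equations without connected ordered models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carraro and Salibra stated that there are two equations between $\gl$-terms which are consistent with the extensional $\gl$-calculus but hold together in no partially ordered model with a bottom element, and indeed in no connected one. We show that the equations they proposed, the subtractive equations, are inconsistent. We then prove the statement for two other equations by a short, self-contained simulation argument. This restores the negative answer to a question of Honsell and Plotkin. Finally we show that weakening subtractivity to $n$-subtractivity does not remove the inconsistency.
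\end{abstract}

\maketitle

\section*{Introduction}

Ever since Scott's first construction, the usual way to obtain a model of the untyped $\gl$-calculus has been to solve a domain equation. The resulting models are partially ordered, have a least element, and have a monotone application. It is natural to ask how much of the equational logic of the $\gl$-calculus such \emph{pointed ordered models} can account for.

They do not account for all $\gl$-theories. Honsell and Ronchi Della Rocca \cite{HR} found a $\gl$-theory which is not the theory of any Scott model, and Salibra \cite{Sal} found one which is not the theory of any pointed ordered model. These results concern both the equations that a model satisfies and those that it refutes. Honsell and Plotkin \cite{HP} asked about satisfaction alone: does every consistent finite set of equations hold in some pointed ordered model?

A negative answer was published by Carraro and Salibra \cite{CS12,CS}. Inspired by Ursini's subtractive varieties \cite{Urs}, they chose an unsolvable term $\Theta$ and considered the \emph{subtractive equations}
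\[
\Theta xx=\Omega;\qquad \Theta x\Omega=x.
\]
Their main theorem says that these equations are consistent with $\gl\beta\eta$ \cite[Theorem 2.10]{CS} and hold together in no pointed ordered model, nor even in a connected one \cite[Theorems 3.2 and 3.3]{CS}. Almost all of the work lies in the consistency proof. It combines a confluent conditional reduction, a factorization lemma, the Genericity Lemma, a labelled calculus of residuals, and the technique of Jacopini and Kuper \cite{Jac,Kup}.

The theorem cannot be proved in this form, because \emph{the subtractive equations are inconsistent} (Theorem \ref{thm:sub}). What we prove is the same theorem for different equations, with no other weakening (Theorem \ref{thm:main}): there are two equations between pure $\gl$-terms, consistent with $\gl\beta\eta$, that hold together in no connected ordered model. We know of no earlier correction of \cite{CS}, and of no other proof of this statement. We do not consider the topological incompleteness theorem of \cite{CS}, whose proof also relies on the subtractive equations.

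Our consistency proof takes a shortest hypothetical chain of parallel equational steps between the two booleans. A single simulation lemma carries the evaluation of each boolean to the middle of the chain, where the two results contradict each other. The price is an evaluation rule with infinitely many premises. In return none of the tools listed above is needed, and neither are the Church--Rosser and standardization theorems.

Several ingredients come from earlier work. Measuring an inconsistency proof by its number of parallel steps goes back to Jacopini \cite{Jac}. Our parallel steps and their simulation are modelled on the method of Tait and Martin-L\"of (see \cite{Bar}) and on that of Howe \cite{Howe}. Side conditions that consult the equational theory under study occur in the conditional linearization of Klop and de Vrijer \cite{KV,Vri}. Transfinite reductions and terms with an infinite left spine belong to the infinitary $\gl$-calculus \cite{Ber,KKSV}. The order-theoretic argument is of the Mal'cev type used in \cite{Sel,CS}. Nested fixed points were used against Mal'cev operators by Plotkin and Simpson (see \cite{Sel}).

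Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:sub} refutes the subtractive equations. The proof of the main theorem occupies Sections \ref{sec:cons} and \ref{sec:order}, which treat consistency and ordered models respectively. Section \ref{sec:nsub} is independent of that proof. It shows that the weaker $n$-subtractive equations of \cite{CS} are also inconsistent, and deduces that no non-trivial combinatory algebra is absolutely unorderable.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lambda calculus}

Our notation is that of \cite{Bar}. Terms may be open and are taken up to $\alpha$-conversion, and $\equiv$ is identity of terms. We put $\I\equiv\gl x.x$, $\T\equiv\gl xy.x$, $\F\equiv\gl xy.y$ and $\Omega\equiv(\gl x.xx)(\gl x.xx)$. Every term can be written uniquely as $RL_p\cdots L_1$, where $p\geq0$ and $R$ is a variable or an abstraction. We call $L_i$ its \emph{$i$-th argument}, so arguments are counted from the right.

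A \emph{$\gl$-theory} is a congruence on terms that contains $\beta$-conversion. It is \emph{extensional} if it also contains $\eta$-conversion, and \emph{inconsistent} if it equates all terms.

\subsection{Ordered models}

By a \emph{model} we mean a $\gl$-model \cite[Chapter 5]{Bar} with at least two elements. In a model, $\T$ and $\F$ have different interpretations. An \emph{ordered model} is a model with a partial order for which application is monotone in each argument. Its \emph{connected components} are the classes of the equivalence relation generated by the order. It is \emph{connected} if there is only one component, and \emph{pointed} if there is a least element. Pointed ordered models are connected.

Every model is a combinatory algebra. In a combinatory algebra every polynomial function is represented by an element, and every finite system of equations $x_i=p_i(x_1,\dots,x_k)$, $1\leq i\leq k$, with polynomial right-hand sides has a solution.

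\section{On the inconsistency of the subtractive equations}\label{sec:sub}

In this section we explain why the equations of \cite{CS} have to be replaced. The argument does not depend on the choice of $\Theta$ and $\Omega$.

\begin{thm}\label{thm:sub}
Let $S$ and $O$ be closed terms. Every $\gl$-theory containing $Sxx=O$ and $SxO=x$ is inconsistent.
\end{thm}

\begin{proof}
Let $M$ be any term. Two uses of a fixed point combinator give terms $G$ and $U$ with
\[
Gxy=_\beta Sx(Gyx);\qquad U=_\beta GMU.
\]
In the given theory we have
\[
GUM=SU(GMU)=SUU=O;\qquad U=GMU=SM(GUM)=SMO=M.
\]
Since $U=M$, we may exchange the arguments of $G$, and so $M=U=GMU=GUM=O$. Thus every term is equal to $O$.
\end{proof}

\begin{rem}
The error in \cite{CS} is in the proof of Lemma 2.9. Let $\gl\pi$ be the extensional theory generated by $\Theta xx=\Omega$, and let $P\equiv\gl x.\Theta x\Omega$. That proof replays a reduction after replacing the residuals of $P$ by $\I$. But the step $\Theta MN\to\Omega$ has the side condition $M=_{\gl\pi}N$, which the replacement can destroy. For example, $(\gl p.\Theta pP)P$ and $(\gl p.\Omega)P$ both reduce to $\Omega$, leaving no residual of $P$. Claim $(\ast)$ of that proof would then give $\Theta\I P=_{\gl\pi}\Omega$. By \cite[Theorem 2.5(ii)]{CS} this means $\I=_{\gl\pi}P$, which is false because $\gl\pi$ equates no solvable term with an unsolvable one.
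\end{rem}

\section{On the consistency of a new set of equations}\label{sec:cons}

In this section we introduce our equations and prove that they are consistent.

\subsection{The $\gl$-theory $\gl h$}

Let
\[
W\equiv\gl x.xx\F;\qquad H_k\equiv WW\underbrace{\F\cdots\F}_{k}\T\quad(k\geq0);\qquad H\equiv H_0.
\]
Contracting the redex $WW$ turns $H_k$ into $H_{k+1}$. Thus $H$ produces an endless supply of $\F$'s, and its final $\T$ separates them from the terms to which $H$ is applied. We write $\gl h$ for the extensional $\gl$-theory generated by
\[
\begin{array}{lrcl}
(h_1)\qquad & H\,x\,y\,z\,z\,u&=&H\,y\,w\,w\,x\,u;\\
(h_2) & H\,\T\,\T\,\T\,\T\,u&=&u;\\
(h_3) & H\,\F\,\F\,\F\,\F\,u&=&H\,\F\,\F\,\F\,\F\,v.
\end{array}
\]
The last two equations will be paired into one in Section \ref{sec:order}. The first is chosen so that the linear form $a+b-c+d$ takes the same value at $(x,y,z,z)$ and at $(y,w,w,x)$.

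We denote by $\mapsto$ the following contractions, performed only at the root of a term:
\[
(\gl x.P)Q\mapsto P[Q/x];\qquad \gl x.Px\mapsto P\ \ (x\notin \mathrm{FV}(P));\qquad H_k\T\T\T\T V\mapsto V.
\]

\begin{defi}[Parallel step]
The relation $\sim$ is the least relation on terms closed under the following rules and their mirror images, which are obtained by exchanging the two sides of $\sim$.
\begin{enumerate}[label=(P\arabic*)]
\item $x\sim x$. If $M\sim M'$, then $\gl x.M\sim\gl x.M'$. If $M\sim M'$ and $N\sim N'$, then $MN\sim M'N'$.
\item If $M\mapsto M'$ and $M'\sim N$, then $M\sim N$.
\item If $A\sim A'$, $B\sim B'$ and $V\sim V'$, then $H_kABCCV\sim H_lB'DDA'V'$ for all $k,l,C,D$.
\item $H_k\F\F\F\F V\sim H_l\F\F\F\F V'$ for all $k,l,V,V'$.
\end{enumerate}
We write (P2$'$) for the mirror image of (P2).
\end{defi}

\begin{lem}\label{lem:par}\hfill
\begin{enumerate}[label=(\roman*)]
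\item The relation $\sim$ is reflexive and symmetric, and its transitive closure contains $\gl h$.
\item If $M\sim M'$ and $Q\sim Q'$, then $M[Q/x]\sim M'[Q'/x]$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Symmetry holds by construction. By (P1), $\sim$ is reflexive and its transitive closure is a congruence. By (P2) it contains $\beta$, $\eta$ and $(h_2)$, and by (P3) and (P4) it contains $(h_1)$ and $(h_3)$.

(ii) By induction on the derivation of $M\sim M'$. The relation $\mapsto$ and the patterns in (P3) and (P4) are preserved by substitution.
\end{proof}

\subsection{The reductions $\to_r$}

\emph{For the rest of this section we assume, towards a contradiction, that $\gl h$ is inconsistent.} By Lemma \ref{lem:par}(i) every term $M$ is then joined to $\T$ by a finite chain of $\sim$-steps. Let $\delta(M)$ be the least length of such a chain, and put $\ell=\delta(\F)$. We have $\delta(\T)=0$, $\ell\geq1$, and
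\begin{equation}\label{eq:lip}
M\sim N\ \Longrightarrow\ |\delta(M)-\delta(N)|\leq1.
\end{equation}
Given an integer $r\geq-1$, we say that
\begin{itemize}
\item $E$ is an \emph{$r$-marker} if $\delta(E)\leq r$;
\item $U$ is an \emph{$r$-filler} if $\delta(U)\geq\ell-r$;
\item $(A,B,C,D)$ is \emph{$r$-light} if its \emph{weight} $\delta(A)+\delta(B)-\delta(C)+\delta(D)$ is at most $4r$.
\end{itemize}
By \eqref{eq:lip}, if one of these properties holds for $r$ and each term involved is changed by a $\sim$-step, then it holds for $r+1$. Moreover, if $r<\ell/2$, then no term is both an $r$-marker and an $r$-filler, $\F$ is not an $r$-marker, $\T$ is not an $r$-filler, and $(\F,\F,\F,\F)$ is not $r$-light.

We now add to weak head reduction an approximate form of $(h_2)$, in which $H$ is recognized by its behaviour.

\begin{defi}[$r$-reduction]
The relation $\to_r$, with reflexive transitive closure $\rr_r$, is the least relation closed under the following rules.
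\begin{enumerate}[label=(R\arabic*)]
\item $(\gl x.P)Q\to_rP[Q/x]$.
\item If $M\to_rM'$, then $MN\to_rM'N$.
\item Suppose that $Z_j\rr_rZ_{j+1}U_{j+1}$ for all $j\geq0$, where $U_1,U_2,\dots$ are $r$-fillers. If $E$ is an $r$-marker and $(A,B,C,D)$ is $r$-light, then $Z_0EABCDV\to_rV$.
\end{enumerate}
A term $Z_0$ is \emph{$r$-endless} if there are $Z_j$ and $U_j$ as in the first sentence of (R3).
\end{defi}

All premises are positive, so each step has a well-founded, countably branching derivation, on which we may argue by induction. Only applications can make a step. Hence every $r$-endless term is an application. Note also that all the terms $Z_j$ in (R3) are $r$-endless.

\begin{lem}\label{lem:H}\hfill
\begin{enumerate}[label=(\roman*)]
\item If $r\geq0$ and $(A,B,C,D)$ is $r$-light, then $H_kABCDV\to_rV$.
\item If $r<\ell/2$, $p\leq5$ and $H_kN_1\cdots N_p\to_rM$, then either $M\equiv H_{k+1}N_1\cdots N_p$, or else $p=5$, the quadruple $(N_1,\dots,N_4)$ is $r$-light, and $M\equiv N_5$.
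\item If $r<\ell/2$ and $p\leq4$, then $H_kN_1\cdots N_p$ is not $r$-endless.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Write $H_k\equiv Z\T$. Since $Z\to_rZ\F$, rule (R3) applies with $Z_j\equiv Z$, $U_j\equiv\F$ and $E\equiv\T$.

(ii) The step applies (R1) or (R3) to a prefix of $WW\F\cdots\F\T N_1\cdots N_p$. Rule (R1) gives the first alternative. In (R3) the marker $E$ is followed by five terms, so it is none of the $N_i$. It is not one of the $\F$'s, which are not markers. It is not the second $W$, since the abstraction $W$ is not endless. So it is the displayed $\T$, which gives the second alternative.

(iii) By induction on $p$. If $Z_0\equiv H_kN_1\cdots N_p$ were endless, then by (ii) we would have $Z_1U_1\equiv H_lN_1\cdots N_p$ for some $l$. For $p=0$ this makes $\T$ a filler. For $p>0$ it makes $H_lN_1\cdots N_{p-1}$ endless.
\end{proof}

\begin{lem}[Uniqueness]\label{lem:unique}
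Let $r<\ell/2$, and let $x,y$ be variables. If $M\rr_rx\vec P$ and $M\rr_ry\vec Q$, then $x\equiv y$.
\end{lem}

\begin{proof}
We place both reductions on one deterministic transfinite computation. A \emph{run} is a sequence of terms $(M_\alpha)_{\alpha\leq\gamma}$, where $\gamma$ is an ordinal, with the following two properties.
\begin{itemize}
\item If $\alpha<\gamma$, then $M_\alpha$ has the form $(\gl z.P)Q\vec N$, and $M_{\alpha+1}\equiv P[Q/z]\vec N$.
\item If $\mu\leq\gamma$ is a limit ordinal, then for each $i\geq1$ there is a term $L_i$ which is the $i$-th argument of $M_\alpha$ for all sufficiently large $\alpha<\mu$. Moreover, there is a greatest $p$ such that $L_p$ is an $r$-marker, this $p$ is at least $6$, and $M_\mu\equiv L_{p-5}\cdots L_1$.
\end{itemize}
Each term of a run after the first is determined by its predecessors. Hence, of two runs with the same first term, one is an initial segment of the other. A term $x\vec P$ can only occur at the end of a run. Since runs can be concatenated, it is enough to show that whenever $N\to_rN'$ there is a run from $N$ to $N'$.

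We use induction on the derivation. The case (R1) is clear. The case (R2) holds because applying all the terms of a run to one more argument gives a run. In the case (R3), the induction hypothesis gives a run from $Z_j$ to $Z_{j+1}U_{j+1}$ for each $j\geq0$. Apply the $j$-th of these runs to the arguments $U_j\cdots U_1EABCDV$, and concatenate the results. Infinitely many of the pieces have positive length, since otherwise some $Z_j$ would have infinitely many arguments. So the concatenation has limit length, and its eventual arguments $L_1,L_2,\dots$ are
\[
V,\ D,\ C,\ B,\ A,\ E,\ U_1,\ U_2,\ \dots
\]
No filler is a marker, so $p=6$. Appending $V$ therefore gives the required run.
\end{proof}

\subsection{Simulation of $r$-reduction}

Fix $r$ with $-1\leq r<\ell/2$. To allow for $\eta$, we write
\[
M\rightsquigarrow N\quad\text{if}\quad MV\rr_{r+1}NV\ \text{ for every term }V.
\]
This relation is reflexive and transitive, and $M\rightsquigarrow N$ implies $MQ\rightsquigarrow NQ$. It contains $\to_{r+1}$ by (R2). It also contains $\mapsto$, by (R1), (R2) and Lemma \ref{lem:H}(i).

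\begin{lem}\label{lem:peel}
Suppose that $Z$ is a variable, or that $Z$ is $r$-endless and $p\leq5$. If $ZN_1\cdots N_p\sim L$, then $L\rightsquigarrow Z'N'_1\cdots N'_p$ for some terms with $Z\sim Z'$ and $N_i\sim N'_i$. If $Z$ is a variable, we can take $Z'\equiv Z$.
\end{lem}

\begin{proof}
By induction on $p$. If $p=0$ and $Z$ is endless, take $Z'\equiv L$. In all other cases $ZN_1\cdots N_p$ is neither an abstraction nor a $\beta$-redex, and by Lemma \ref{lem:H}(iii) it does not have the form $H_kABCDV$. So the derivation ends with (P1), followed by zero or more uses of (P2$'$). If $p=0$ this gives $L\rightsquigarrow Z$. If $p>0$ it gives $L\rightsquigarrow L'N'_p$, where $ZN_1\cdots N_{p-1}\sim L'$ and $N_p\sim N'_p$, and the induction hypothesis applies to $L'$.
\end{proof}

\begin{lem}[Simulation]\label{lem:sim}
If $M\to_rM_1$ and $M\sim N$, then there is a term $N_1$ such that $N\rightsquigarrow N_1$ and $M_1\sim N_1$.
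\end{lem}

\begin{proof}
We use a main induction on the derivation of $M\to_rM_1$ and a side induction on the derivation of $M\sim N$. The term $M$ is an application. We distinguish cases according to the last rule used for $M\sim N$.

\smallskip\noindent
\emph{Rule} (P2$'$). Here $N\mapsto N'$ and $M\sim N'$. Apply the side induction hypothesis to $N'$.

\smallskip\noindent
\emph{Rule} (P2). Here $M\mapsto M'\sim N$. If $M$ is a $\beta$-redex, then $M_1\equiv M'$. If $M\equiv H_k\T\T\T\T M'$, then by Lemma \ref{lem:H}(ii) either $M_1\equiv M'$ or $M_1\mapsto M'$. In all cases $M_1\sim N$, and we take $N_1\equiv N$.

\smallskip\noindent
\emph{Rules} (P3), (P4) \emph{and their mirror images}. We use Lemma \ref{lem:H}(ii). If the step only raises the index of $H_k$, then $M_1\sim N$ by the same rule. Otherwise the quadruple of $M$ is $r$-light, and $M_1$ is the rightmost argument of $M$. This is impossible for (P4), because $(\F,\F,\F,\F)$ is not $r$-light. In (P3) and its mirror image the two quadruples have weights $\delta(A)+\delta(B)$ and $\delta(A')+\delta(B')$, which differ by at most $2$. Hence the quadruple of $N$ is $(r+1)$-light. By Lemma \ref{lem:H}(i), $N$ reduces to its rightmost argument, which we take as $N_1$.

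\smallskip\noindent
\emph{Rule} (P1). Here $M\equiv PQ$ and $N\equiv P'Q'$, with $P\sim P'$ and $Q\sim Q'$. If the step is obtained by (R2), apply the main induction hypothesis to the step from $P$.

If the step is obtained by (R1), then $P\equiv\gl x.R$ and $M_1\equiv R[Q/x]$. Remove the final uses of (P2$'$) from the derivation of $P\sim P'$. We obtain $P'\rightsquigarrow P''$, where the last rule for $P\sim P''$ is (P1) or (P2). In the first case $P''\equiv\gl x.R'$ with $R\sim R'$, and by Lemma \ref{lem:par}(ii) we can take $N_1\equiv R'[Q'/x]$. In the second case $R\equiv R_0x$ with $x\notin\mathrm{FV}(R_0)$ and $R_0\sim P''$. Then $M_1\equiv R_0Q$, and we take $N_1\equiv P''Q'$.

If the step is obtained by (R3), then $P\equiv Z_0EABCD$ and $M_1\equiv Q$. Lemma \ref{lem:peel} gives $P'\rightsquigarrow Z'_0E'A'B'C'D'$, where each primed term is $\sim$-related to the unprimed one. Suppose we have found $Z'_j$ with $Z_j\sim Z'_j$. Apply the main induction hypothesis to the successive steps of the premise $Z_j\rr_rZ_{j+1}U_{j+1}$, and then apply Lemma \ref{lem:peel}. This yields
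\[
Z'_j\rightsquigarrow Z'_{j+1}U'_{j+1},\qquad\text{with}\quad Z_{j+1}\sim Z'_{j+1}\quad\text{and}\quad U_{j+1}\sim U'_{j+1}.
\]
For $j\geq1$ put $Y_j\equiv Z'_jU'_j$. By the definition of $\rightsquigarrow$ we have $Y_j\rr_{r+1}Y_{j+1}U'_j$. By \eqref{eq:lip}, the $U'_j$ are $(r+1)$-fillers, $E'$ is an $(r+1)$-marker, and $(A',B',C',D')$ is $(r+1)$-light. In particular $Y_1$ is $(r+1)$-endless. Since $Z'_0\rightsquigarrow Y_1$, we get
\[
N\rightsquigarrow Y_1E'A'B'C'D'Q'\to_{r+1}Q',
\]
and we take $N_1\equiv Q'$.
\end{proof}

We can now derive the contradiction.

\begin{thm}\label{thm:cons}
The $\gl$-theory $\gl h$ is consistent.
\end{thm}

\begin{proof}
Suppose not, and keep the notation above. Fix distinct variables $a$ and $b$. We say that $M$ \emph{selects} the variable $y$ \emph{at level} $r$ if $Mab\cdots b\rr_ry\vec P$ for some number of $b$'s and some $\vec P$. By (R2), any larger number of $b$'s then works too. At level $-1$, $\T$ selects $a$ and $\F$ selects $b$.

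If $M$ selects $y$ at a level $r<\ell/2$ and $M\sim N$, then $N$ selects $y$ at level $r+1$. Indeed, $Mab\cdots b\sim Nab\cdots b$, so repeated use of Lemma \ref{lem:sim}, followed by Lemma \ref{lem:peel}, gives $Nab\cdots b\rightsquigarrow y\vec P'$. One more $b$ turns $\rightsquigarrow$ into $\rr_{r+1}$.

Let $m=\lceil\ell/2\rceil$. Since $\sim$ is reflexive and symmetric, some term is joined to each of $\T$ and $\F$ by a chain of exactly $m$ steps. This term selects both $a$ and $b$ at level $m-1$. As $m-1<\ell/2$, this contradicts Lemma \ref{lem:unique}.
\end{proof}

\section{On the equational inconsistency of connected ordered models}\label{sec:order}

In this section we show that $\gl h$ has no connected ordered model, and we answer the question of Honsell and Plotkin. We identify closed terms with their interpretations.

\begin{lem}\label{lem:comp}
In an ordered model satisfying $(h_1)$, $(h_2)$ and $(h_3)$, the elements $\T$ and $\F$ lie in different connected components.
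\end{lem}

\begin{proof}
Fix an element $u$, and let $x\leq y$. Using $(h_1)$ and monotonicity in turn, we get
\[
Hyyyyu=Hyxxyu\leq Hyxyyu=Hxxxyu\leq Hxxyyu=Hxxxxu\leq Hyyyyu.
\]
So the value of $Hxxxxu$ depends only on $u$ and the connected component of $x$. If $\T$ and $\F$ were in the same component, $(h_2)$ would give $H\F\F\F\F u=u$ for all $u$. By $(h_3)$ the model would then have only one element.
\end{proof}

\begin{thm}\label{thm:main}
The two equations
\[
Hxyzzu=Hywwxu;\qquad \gl p.p(H\T\T\T\T u)(H\F\F\F\F u)=\gl p.pu(H\F\F\F\F v)
\]
are jointly consistent with $\gl\beta\eta$, but no connected ordered model satisfies both. In particular, no pointed ordered model satisfies both.
\end{thm}

\begin{proof}
The first equation is $(h_1)$. The second follows from $(h_2)$ and $(h_3)$, and gives them back when it is applied to $\T$ and to $\F$. Now use Theorem \ref{thm:cons} and Lemma \ref{lem:comp}.
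\end{proof}

The same two equations also give the separation of normal forms that \cite[Section 4]{CS} derives from an infinite extension of the subtractive equations.

\begin{cor}
In an ordered model satisfying the equations of Theorem \ref{thm:main}, distinct closed $\beta\eta$-normal forms lie in different connected components. In particular, there are infinitely many components.
\end{cor}

\begin{proof}
By B\"ohm's theorem \cite[Section 10.4]{Bar}, for distinct closed $\beta\eta$-normal forms $M$ and $N$ there is a closed term $L$ with $LM=_\beta\T$ and $LN=_\beta\F$. Application of $L$ is monotone, so it maps each component into a component. Lemma \ref{lem:comp} gives the conclusion.
\end{proof}

\section{$n$-subtractivity and absolute unorderability}\label{sec:nsub}

Unlike our equations, the subtractive equations were designed to make the component of $\Omega$ a singleton. Carraro and Salibra showed that a constant $0$ is isolated in all ordered algebras of a variety exactly when the variety is \emph{$n$-subtractive} for some $n\geq2$ \cite[Section 5.2]{CS}. This means that there are binary terms $s_1,\dots,s_{n-1}$ with
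\begin{equation}\label{eq:nsub}
0=s_1(x,x);\qquad s_i(x,0)=s_{i+1}(x,x)\quad(1\leq i\leq n-2);\qquad s_{n-1}(x,0)=x.
\end{equation}
In this section we extend Theorem \ref{thm:sub} to all these identities. Thus none of them could have served to repair the original theorem.

\begin{thm}\label{thm:nsub}
Let $\bA$ be a combinatory algebra with an element $0$ and binary polynomial functions $s_1,\dots,s_{n-1}$ satisfying \eqref{eq:nsub}. Then $\bA$ has only one element.
\end{thm}

\begin{proof}
Fix $a\in A$, and let $m=2^{n-1}$. We work with polynomial functions over $\bA$ in the variables $\vec x=(x_1,\dots,x_{2m})$. Put $\vec l=(0,x_1,\dots,x_{2m})$ and $\vec r=(x_1,\dots,x_{2m},a)$. Call two such functions \emph{adjacent} if they are $C(\vec x;\vec l;\vec r)$ and $C(\vec x;\vec r;\vec l)$ for some polynomial $C$. Adjacency is reflexive, symmetric and compatible with application. Consecutive members of $0,x_1,\dots,x_{2m},a$ are adjacent.

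Let $0=f_0,f_1,\dots,f_N=a$ be a shortest chain of adjacent functions. Put $k_{n-1}=N$ and $k_{i-1}=\lfloor k_i/2\rfloor$ for $1\leq i\leq n-1$. Moving both arguments at once, we join $s_i(f_{k_i},0)$ to $s_i(f_{k_{i-1}},f_{k_{i-1}})$ in $k_i-k_{i-1}$ steps. By \eqref{eq:nsub} these chains fit together into a chain of length $N-k_0$ from $a$ to $0$. Hence $k_0=0$, that is, $N<m$. So there are polynomials $C_1,\dots,C_m$ such that, for all values of $\vec x$,
\begin{equation}\label{eq:chain}
0=C_1(\vec x;\vec l;\vec r);\qquad C_i(\vec x;\vec r;\vec l)=C_{i+1}(\vec x;\vec l;\vec r)\quad(i<m);\qquad C_m(\vec x;\vec r;\vec l)=a.
\end{equation}

Write $(y_0,\dots,y_m)\ast(g_1,\dots,g_m)$ for $(y_0,g_1,y_1,\dots,g_m,y_m)$. Taking fixed points, we find representable functions $\vec G=(G_1,\dots,G_m)$ with
\[
G_i(\vec x;\vec y;\vec z)=C_i\bigl(\vec x;\ \vec y\ast\vec G(\vec x;\vec y;\vec z);\ \vec z\ast\vec G(\vec x;\vec z;\vec y)\bigr).
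\]
Taking fixed points again, we give $\vec x$ values in $A$ such that
\[
x_{2i-1}=G_i(\vec x;\vec e;\vec o);\qquad x_{2i}=G_i(\vec x;\vec o;\vec e)\qquad(1\leq i\leq m),
\]
where $\vec e=(0,x_2,x_4,\dots,x_{2m})$ and $\vec o=(x_1,x_3,\dots,x_{2m-1},a)$. For these values we have $\vec e\ast\vec G(\vec x;\vec e;\vec o)=\vec l$ and $\vec o\ast\vec G(\vec x;\vec o;\vec e)=\vec r$. Therefore $x_{2i-1}=C_i(\vec x;\vec l;\vec r)$ and $x_{2i}=C_i(\vec x;\vec r;\vec l)$, and \eqref{eq:chain} says that $\vec e=\vec o$. The choice of $\vec x$ now gives $x_{2i-1}=x_{2i}$ for all $i$. Hence $0=x_1=x_2=\dots=x_{2m}=a$.
\end{proof}

A combinatory algebra is \emph{absolutely unorderable} if it embeds in no combinatory algebra that has a compatible partial order other than equality. Plotkin \cite{Plo} conjectured that a non-trivial one exists.

\begin{cor}
No combinatory algebra with more than one element is absolutely unorderable.
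\end{cor}

\begin{proof}
By a theorem of Selinger \cite[Theorem 3.4]{Sel}, an absolutely unorderable combinatory algebra has, for some $n\geq2$, ternary polynomials $p_1,\dots,p_{n-1}$ satisfying
\[
x=p_1(x,y,y);\qquad p_i(x,x,y)=p_{i+1}(x,y,y)\quad(1\leq i\leq n-2);\qquad p_{n-1}(x,x,y)=y.
\]
As observed in \cite{CS}, for any element $0$ the polynomials $s_i(y,x)=p_i(0,x,y)$ then satisfy \eqref{eq:nsub}. Apply Theorem \ref{thm:nsub}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar} H.~P. Barendregt. \emph{The Lambda Calculus: Its Syntax and Semantics}. Revised edition, North-Holland, 1984.

\bibitem{Ber} A.~Berarducci. Infinite $\gl$-calculus and non-sensible models. In \emph{Logic and Algebra (Pontignano, 1994)}, pages 339--377. Marcel Dekker, 1996.

\bibitem{CS12} A.~Carraro and A.~Salibra. On the equational consistency of order-theoretic models of the $\gl$-calculus. In \emph{CSL 2012}, LIPIcs 16, pages 152--166, 2012.

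\bibitem{CS} A.~Carraro and A.~Salibra. Ordered models of the lambda calculus. \emph{Logical Methods in Computer Science}, 9(4:21):1--29, 2013. arXiv:1311.1916.

\bibitem{HP} F.~Honsell and G.~Plotkin. On the completeness of order-theoretic models of the $\gl$-calculus. \emph{Information and Computation}, 207:583--594, 2009.

\bibitem{HR} F.~Honsell and S.~Ronchi Della Rocca. An approximation theorem for topological lambda models and the topological incompleteness of lambda calculus. \emph{Journal of Computer and System Sciences}, 45:49--75, 1992.

\bibitem{Howe} D.~J. Howe. Proving congruence of bisimulation in functional programming languages. \emph{Information and Computation}, 124:103--112, 1996.

\bibitem{Jac} G.~Jacopini. A condition for identifying two elements of whatever model of combinatory logic. In \emph{$\gl$-Calculus and Computer Science Theory}, LNCS 37, pages 213--219. Springer, 1975.

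\bibitem{KKSV} J.~R. Kennaway, J.~W. Klop, M.~R. Sleep and F.-J. de Vries. Infinitary lambda calculus. \emph{Theoretical Computer Science}, 175:93--125, 1997.

\bibitem{KV} J.~W. Klop and R.~C. de Vrijer. Unique normal forms for lambda calculus with surjective pairing. \emph{Information and Computation}, 80:97--113, 1989.

\bibitem{Kup} J.~Kuper. On the Jacopini technique. \emph{Information and Computation}, 138:101--123, 1997.

\bibitem{Plo} G.~Plotkin. On a question of H.~Friedman. \emph{Information and Computation}, 126:74--77, 1996.

\bibitem{Sal} A.~Salibra. Topological incompleteness and order incompleteness of the lambda calculus. \emph{ACM Transactions on Computational Logic}, 4:379--401, 2003.

\bibitem{Sel} P.~Selinger. Order-incompleteness and finite lambda reduction models. \emph{Theoretical Computer Science}, 309:43--63, 2003.

\bibitem{Urs} A.~Ursini. On subtractive varieties, I. \emph{Algebra Universalis}, 31:204--222, 1994.

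\bibitem{Vri} R.~C. de Vrijer. Conditional linearization. \emph{Indagationes Mathematicae}, 10:145--159, 1999.

\end{thebibliography}

\end{document}
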